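\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Sixth moment and zeros of $GL_3$ $L$-functions]
{The sixth moment and the zeros of $GL_3$ $L$-functions in depth aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p\geq 7$ and a Hecke--Maass cusp form $\pi$ for $SL_3(\mathbb{Z})$,
and let $\chi$ run over the primitive characters modulo $\q=p^{\kappa}$.
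We prove the Lindel\"of-on-average bound
\[
\ssum_{\chi}\left|L\left(\tfrac56+it,\pi\otimes\chi\right)\right|^6\ll\q^{1+\eps},
\]
and an asymptotic formula to the right of this line. For $5/6\leq\sigma\leq1$ each of these
$L$-functions of degree three obeys the convexity bound of degree two, and the whole family has
$O(\q^{2(1-\sigma)/(4\sigma-3)+\eps})$ zeros of bounded height with real part at least $\sigma$.
This agrees with the density hypothesis to first order at $\sigma=1$.
The new tool is a bilinear estimate for the kernel produced by Voronoi and Poisson summation.
It rests on a two-dimensional $p$-adic stationary phase computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If an entire $L$-function has conductor $\mathcal{C}$, its functional equation forces smooth sums
of the coefficients to cancel once they are longer than $\mathcal{C}^{1/2}$. One can go beyond
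this in two ways. One may ask how much is saved at the length $\mathcal{C}^{1/2}$, which governs
the size of the function on the critical line. One may also ask at what length cancellation begins,
which governs its size and its zeros near the line $\mathrm{Re}\,s=1$.
This paper concerns the second question in degree three.

Throughout, $\pi$ is a Hecke--Maass cusp form for $SL_3(\mathbb{Z})$ with coefficients
$A_\pi(m,n)$, and $\chi$ is a primitive character modulo $\q=p^\kappa$. Thus
$L(s,\pi\otimes\chi)$ has conductor $\q^3$. For a smooth compactly supported $V$ put
\[
\mathscr{S}_\chi(N)=\sum_m A_\pi(1,m)\chi(m)V\left(\frac mN\right).
\]
Using Munshi's method \cite{Mun}, Sun and Zhao \cite{SZ} proved
$L(1/2,\pi\otimes\chi)\ll\q^{27/40+\eps}$; see \cite{WZ} for a hybrid version.
The underlying estimate has the shape
\begin{equation}\label{eq:SZ}
\mathscr{S}_\chi(N)\ll N^{3/4}\q^{3/10+\eps},
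\end{equation}
which is non-trivial only for $N>\q^{6/5}$. Aggarwal \cite{Agg} obtained the same central exponent
in the $t$-aspect. Twists by trace functions are treated in \cite{KLMS} for prime moduli, where
the threshold is $\q^{4/3}$, and in \cite{LM} for composite moduli. Hu and Nelson \cite{HN}
proved subconvexity in every degree for twists of square conductor. In the $t$-aspect, second
moments on the critical line were estimated by Aggarwal, Leung and Munshi \cite{ALM}, who reached
the central exponent $5/8$, by Pal \cite{Pal}, and by Dasgupta, Leung and Young \cite{DLY}.

We show that, for every $N\geq1$,
\begin{equation}\label{eq:main}
\ssum_{\chi\bmod\q}|\mathscr{S}_\chi(N)|^6\ll\q^{1+\eps}N^5,
\end{equation}
where the star restricts the sum to primitive characters. In particular
\[
\mathscr{S}_\chi(N)\ll\q^{\eps}N\left(\frac{\q}{N}\right)^{1/6}.
\]
So cancellation begins at the length $\q$, the cube root of the conductor, and a fixed power of
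$N/\q$ is saved from that point on. This leads to the following two theorems.
Neither assumes self-duality or the Ramanujan conjecture.

\begin{theorem}\label{thm:moment}
Let $p\geq7$ be prime, $\q=p^\kappa$, $5/6\leq\sigma\leq1$ and $t\in\mathbb{R}$.
For any $\eps>0$ we have
\[
\ssum_{\chi\bmod\q}|L(\sigma+it,\pi\otimes\chi)|^6\ll_{\pi,p,t,\eps}\q^{1+\eps},
\]
and every primitive $\chi$ satisfies
\[
L(\sigma+it,\pi\otimes\chi)\ll_{\pi,p,t,\eps}\q^{1-\sigma+\eps}.
\]
If $\sigma>5/6$, there is $\delta=\delta(\sigma)>0$ such that
\[
\frac1{\varphi^*(\q)}\ssum_{\chi\bmod\q}|L(\sigma+it,\pi\otimes\chi)|^6
=\sum_{p\nmid n}\frac{|A_3(n)|^2}{n^{2\sigma}}+O_{\pi,p,\sigma,t}(\q^{-\delta}).
\]
Here $\varphi^*(\q)$ is the number of primitive characters and $L(s,\pi)^3=\sum A_3(n)n^{-s}$.
\end{theorem}

Let $\mathcal{N}(\sigma,T;\chi)$ be the number of zeros $\beta+i\gamma$ of $L(s,\pi\otimes\chi)$
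with $\beta\geq\sigma$ and $|\gamma|\leq T$.

\begin{theorem}\label{thm:zeros}
Let $p\geq7$ be prime, $\q=p^\kappa$, $5/6\leq\sigma<1$ and $T\geq1$. For any $\eps>0$ we have
\[
\ssum_{\chi\bmod\q}\mathcal{N}(\sigma,T;\chi)\ll_{\pi,p,\sigma,T,\eps}
\q^{\frac{2(1-\sigma)}{4\sigma-3}+\eps}.
\]
\end{theorem}

\begin{remark}
The convexity bound for $L(\sigma+it,\pi\otimes\chi)$ is $\q^{3(1-\sigma)/2+\eps}$.
The bound $\q^{1-\sigma+\eps}$ of Theorem \ref{thm:moment} is the convexity bound for a twisted
$GL_2$ form. Orthogonality of characters alone gives the sixth moment for $\sigma>8/9$.
\end{remark}

\begin{remark}
Write a density estimate in the form $\q^{c(\sigma)(1-\sigma)+\eps}$. The density hypothesis
asserts that $c(\sigma)=2$ is admissible. In degree three the classical argument (compare
\cite{HB1}) gives $c(\sigma)=3$ near $\sigma=1$, and Pal \cite{Pal} obtained an improved estimate
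in the $t$-aspect. The threshold in \eqref{eq:SZ} corresponds to $c(\sigma)\to12/5$ as
$\sigma\to1$. Theorem \ref{thm:zeros} gives $c(\sigma)\to2$.
\end{remark}

\begin{remark}
We fall short of the density hypothesis itself, and we prove no cancellation for $N\leq\q$.
At the centre our method gives $L(1/2,\pi\otimes\chi)\ll\q^{2/3+\eps}$. This improves on
\cite{SZ}, but it is weaker than the analogue of \cite{ALM}, and we claim no record there.
The condition $p\geq7$ is used only in Section \ref{sec:char}.
\end{remark}

\medskip
\noindent{\bf Notation.}
Implied constants may depend on $\pi$, $p$ and $\eps$, and the value of $\eps$ may change from
line to line. We may assume that $\kappa$ is large. We write $X\lle Y$ for $X\ll\q^\eps Y$, and
$n\sim L$ for $L\leq n<2L$. A quantity is \emph{negligible} if it is $O(\q^{-A})$ for every $A$.
A \emph{weight} is a smooth function $V$ supported in $[1/2,3]$ with $V^{(j)}\ll_j\q^{j\eps}$.
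As usual $e(x)=e^{2\pi ix}$, a star on a sum over residues restricts it to units, and a bar on a
residue denotes its inverse. We write $\|z\|$ for the $\ell^2$-norm.

\section{Sketch of the proof}

This section is only a guide, and it ignores all non-generic terms. Write $N=\q H$ and let $P$
be a power of $p$. As in \cite{ALM} we estimate a short second moment, here over the twists of
$\chi$ by the characters modulo $\q/P$. This has the same effect as the conductor lowering of
\cite{Mun} and \cite{SZ}. After a Farey dissection of order $Q=\sqrt{N/P}$ the moment becomes
\[
P\sum_{c\sim Q}\ \sum_{r\sim R}\ \Bigg|\sum_{\substack{m\sim N\\ m\equiv ac\ov r\bmod P}}
A_\pi(1,m)e\left(-\frac{mr\ov{\q}}{c}\right)\Bigg|^2,\qquad R=\frac QH,
\]
where $a\bmod P$ is determined by $\chi$.

Put $Y=Q/P$. The Voronoi formula turns the $m$-sum into one of length $N/Y$. We remove the
coefficients of $\pi$ by duality and apply Poisson summation. The zero frequency contributes
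$N^2/Y$. Each of the roughly $Y$ other frequencies $k$ gives a bilinear form in $(c_1,r_1)$ and
$(c_2,r_2)$. Up to fixed units its kernel is
\begin{equation}\label{eq:kernel}
e\left(\frac{c_2\ov{kr_1}}{c_1}\right)e\left(\frac{c_1\ov{kr_2}}{c_2}\right)
e\left(\frac{\phi(c_1,r_1,c_2,r_2)}{P}\right),
\end{equation}
with an algebraic $p$-adic phase $\phi$. Taking absolute values gives $N^2R/\sqrt P$, and one
recovers \eqref{eq:SZ}.

Further cancellation after Poisson summation is also the theme of \cite{ALM}, \cite{Pal} and
\cite{DLY}. We obtain it by applying the Cauchy--Schwarz inequality with only $r_1$ inside the
square. The middle factor of \eqref{eq:kernel} disappears, and the first factor is linear in
$c_2$. The sum over $(c_2,r_2)$ can therefore be completed modulo $P$, and the complete sum shows
square-root cancellation. For $R\leq P$ this saves $\sqrt R$, and the moment is at most
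\[
N^2\left(\frac1Y+\sqrt{\frac RP}\right)=N^2\left(\frac1Y+\sqrt{\frac YH}\right).
\]

Finally we treat several short moments at once, as in the work of Heath-Brown \cite{HB2} and
Jutila \cite{Jut} on high moments. With $w$ values of $a$, only the second term is multiplied by
$w$. The choice $Y=(H/w^2)^{1/3}$ then gives \eqref{eq:main}.

\section{Proof of Theorem \ref{thm:moment}}

We use the Rankin--Selberg bound (see \cite{Mol})
\begin{equation}\label{eq:RS}
\sum_{d^2n\leq X}|A_\pi(n,d)|^2\ll X^{1+\eps},
\end{equation}
and the relation $|A_\pi(n,d)|=|A_\pi(d,n)|$. With orthogonality they give, for $N\leq\q^2$,
\begin{equation}\label{eq:trivial}
\mathscr{S}_\chi(N)\lle N,\qquad\sum_{\chi\bmod\q}|\mathscr{S}_\chi(N)|^2\lle(\q+N)N.
\end{equation}
Our main task is to prove the following large values estimate.

\begin{proposition}\label{prop:main}
Let $V$ be a weight and $\q\leq N\leq\q^{3/2+\eps}$. For any set $\mathcal{W}$ of primitive
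characters modulo $\q$,
\[
\sum_{\chi\in\mathcal{W}}|\mathscr{S}_\chi(N)|^2\lle|\mathcal{W}|^{2/3}\q^{1/3}N^{5/3}.
\]
\end{proposition}

Let us deduce Theorem \ref{thm:moment}. In the range of the proposition, the $n$-th largest value
of $|\mathscr{S}_\chi(N)|^6$ is $\lle\q N^5/n$. Summing over $n$ gives \eqref{eq:main}.
For $N\leq\q$, the bound \eqref{eq:main} follows from \eqref{eq:trivial}.

We insert this into the approximate functional equation \cite[Theorem 5.3]{IK}, taking even and
odd $\chi$ separately. For $|\tau|\lle1$ we get
\[
\ssum_\chi|L(\tfrac12+i\tau,\pi\otimes\chi)|^6\lle\max_{N\leq\q^{3/2+\eps}}\q N^2\lle\q^4.
\]
By Mellin inversion on the critical line, $\sum_\chi^*|\mathscr{S}_\chi(N)|^6\lle\q^4N^3$ for
all $N$. This is at most $\q N^5$ when $N\geq\q^{3/2}$. Hence, for every weight and all $N\geq1/2$,
\begin{equation}\label{eq:sixth}
\ssum_\chi|\mathscr{S}_\chi(N)|^6\lle\min(\q N^5,\q^4N^3).
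\end{equation}

Fix a smooth $U\geq0$ supported in $[1,2]$ such that $\sum_NU(y/N)=1$ for $y\geq1$, where
$N=2^{\nu/2}$ with $\nu\geq-1$. Then
\begin{equation}\label{eq:dyadic}
L(s,\pi\otimes\chi)=\sum_NN^{-s}\mathscr{S}_\chi(N),\qquad\text{with }V(y)=y^{-s}U(y).
\end{equation}
This holds for all $s$, because the functional equation makes $\mathscr{S}_\chi(N)$ decay rapidly
for $N>\q^{3+\eps}$. The first assertion of Theorem \ref{thm:moment} follows from
\eqref{eq:sixth}, \eqref{eq:dyadic} and Minkowski's inequality. The second follows from
\[
\mathscr{S}_\chi(N)\lle\min(N,\q^{1/6}N^{5/6},\q^{2/3}N^{1/2}).
\]

For the third, let $L_X$ be the part of \eqref{eq:dyadic} with $N\leq X=\q^{1/10}$.
By \eqref{eq:sixth} the mean of $|L-L_X|^6$ over primitive $\chi$ is $\lle X^{5-6\sigma}$.
The Dirichlet polynomial $L_X^3$ has length less than $\q/p$. Its coefficients are
$A_3(n)\chi(n)$ for $n\leq X$, and in general they are bounded by the threefold convolution of
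$|A_\pi(1,\cdot)|$. So by orthogonality and \eqref{eq:RS}, the mean of $|L_X|^6$ is the stated main
term plus $O(X^{1-2\sigma+\eps})$. Minkowski's inequality completes the deduction.

We turn to the proof of Proposition \ref{prop:main}.

\subsection{The circle method}

By \eqref{eq:trivial} we may assume that $1\leq|\mathcal{W}|^2\leq N/\q$. Let $P_0$ be the largest
power of $p$ not exceeding $\q^{-2\eps}(|\mathcal{W}|^4N\q^2)^{1/9}$, with the same $\eps$ as in
the range of $N$. Put
\[
M=\frac{\q}{P_0},\qquad Q=\sqrt{\frac N{P_0}},\qquad R_0=\frac MQ.
\]
Since $P_0\leq\q^{-2\eps}N^{1/3}$, we have $P_0\leq Q<M$. It suffices to prove
\begin{equation}\label{eq:goal}
\sum_{\chi\in\mathcal{W}}|\mathscr{S}_\chi(N)|^2\lle(NP_0)^{3/2}
+|\mathcal{W}|N^2\left(\frac{R_0}{P_0}\right)^{1/2},
\end{equation}
because both terms are $\lle|\mathcal{W}|^{2/3}\q^{1/3}N^{5/3}$. If $R_0>P_0$, then
\eqref{eq:goal} is contained in \eqref{eq:trivial}. So from now on
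\begin{equation}\label{eq:sizes}
1<R_0\leq P_0\leq Q<M.
\end{equation}

As $P_0\mid M$, there is a unit $a_\chi\bmod P_0$ with $\chi(1+xM)=e(a_\chi x/P_0)$ for all
integers $x$. In the expansion
$\chi(m)=\tau(\ov\chi)^{-1}\sum_{n\bmod\q}\ov\chi(n)e(nm/\q)$ we write $n=b(1+xM)$, with
$1\leq b\leq M$ and $x\bmod P_0$. Summing over $x$ gives
\[
\mathscr{S}_\chi(N)=\frac{P_0}{\tau(\ov\chi)}\ssum_{b\leq M}\ov\chi(b)F(a_\chi,b),
\]
where
\[
F(a,b)=\sum_{m\equiv a\ov b\bmod P_0}A_\pi(1,m)e\left(\frac{bm}{\q}\right)V\left(\frac mN\right).
\]
The characters with a given $a_\chi$ form a coset of the group of characters modulo $M$.
With $\mathcal{A}_0=\{a_\chi:\chi\in\mathcal{W}\}$, orthogonality therefore yields
\begin{equation}\label{eq:coset}
\sum_{\chi\in\mathcal{W}}|\mathscr{S}_\chi(N)|^2\leq
P_0\sum_{a\in\mathcal{A}_0}\ \ssum_{b\leq M}|F(a,b)|^2.
\end{equation}

For each $b$, Dirichlet's theorem provides coprime integers $u$ and $1\leq c'\leq Q$ such that
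$r'=bc'-uM$ satisfies $|r'|\leq R_0$. Let $p^j\,\|\,c'$. Since $c'<M$ and $p\nmid b$, we also have
$p^j\,\|\,r'$. Writing $c'=p^jc$ and $r'=p^jr$, we obtain
\begin{equation}\label{eq:farey}
b\equiv r\ov c\bmod \frac{M}{p^j},\qquad c\leq\frac{Q}{p^j},\qquad|r|\leq\frac{R_0}{p^j},
\qquad(c,r)=(cr,p)=1.
\end{equation}
Here $p^j\leq R_0$, so $M/p^j\geq Q\geq P_0$. In particular $b\equiv r\ov c\bmod P_0$.

Fix $j,c,r$ and put $P_j=p^jP_0$. The corresponding $b$ have the form
$b\equiv r\ov c+\ell M/p^j\bmod\q$, where $\ov c$ is taken modulo $\q$ and the integers $\ell$ are
distinct modulo $p^j$. Thus $e(bm/\q)=e(mr\ov c/\q)e(\ell m/P_j)$. We split the $m$-sum into
classes modulo $P_j$ and apply Parseval's identity in $\ell$. It follows that these $b$ contribute
to the right side of \eqref{eq:coset} at most
\begin{equation}\label{eq:jpart}
P_j\sum_{a\in\mathcal{A}_j}\Bigg|\sum_{m\equiv ac\ov r\bmod P_j}
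A_\pi(1,m)e\left(\frac{mr\ov c}{\q}\right)V\left(\frac mN\right)\Bigg|^2.
\end{equation}
Here $\mathcal{A}_j$ is the preimage of $\mathcal{A}_0$ modulo $P_j$, so that
$|\mathcal{A}_j|\leq p^j|\mathcal{W}|$.

We detect the congruence in \eqref{eq:jpart} by additive characters. The inner sum equals
$\sum_{P\mid P_j}(P/P_j)\mathscr{G}_P(c,r,a)$, where
\[
\mathscr{G}_P(c,r,a)=\frac1P\ssum_{v\bmod P}\ \sum_mA_\pi(1,m)
e\left(\frac{v(m-ac\ov r)}{P}+\frac{mr\ov c}{\q}\right)V\left(\frac mN\right).
\]
The Cauchy--Schwarz inequality separates the $O(\log\q)$ values of $P$.

First let $P\leq p$. For fixed $j$ the residues $r\ov c\bmod\q$ arising from \eqref{eq:farey} are
distinct, because $2QR_0=2M<\q$. Parseval's identity modulo $\q$ and \eqref{eq:RS} give
$\sum_{c,r}|\mathscr{G}_P(c,r,a)|^2\lle N^2$. These $P$ therefore contribute
\[
\lle\max_j\frac{|\mathcal{A}_j|N^2}{P_j}\leq\frac{|\mathcal{W}|N^2}{P_0},
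\]
which is admissible in \eqref{eq:goal}.

For $P\geq p^2$ and a set $\mathcal{A}$ of units modulo $P$, define
\[
\mathscr{H}(P,C,R,\mathcal{A})=P\sum_{\substack{c\sim C,\ |r|\leq R\\ (c,r)=(cr,p)=1}}\
\sum_{a\in\mathcal{A}}|\mathscr{G}_P(c,r,a)|^2.
\]
A class modulo $P$ has at most $P_j/P$ lifts in $\mathcal{A}_j$. Hence \eqref{eq:goal} follows
once we bound $\mathscr{H}(P,C,R,\mathcal{A})$ by its right side whenever
\begin{equation}\label{eq:ranges}
p^2\leq P\leq p^jP_0,\quad1\leq C\leq\frac Q{p^j},\quad R=\frac{R_0}{p^j}\geq1,\quad
|\mathcal{A}|\leq p^j|\mathcal{W}|.
\end{equation}

\subsection{Voronoi summation and duality}

Fix parameters as in \eqref{eq:ranges}, and put
\[
Z=1+\frac{NR}{C\q},\qquad N^*=\q^\eps\frac{(CPZ)^3}{N},\qquad K(x)=P^{-1/2}S(1,x;P),
\]
where $S$ is the Kloosterman sum. Note that $K$ is real. Define
\[
\mathfrak{t}_{c,r,a}(n)=\frac1{\sqrt{cP}}\ssum_{\alpha\bmod c}\ \ssum_{\beta\bmod P}
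e\left(\frac{n\alpha}c+\frac{n\beta}P\right)
e\left(-\frac{\q\,\ov{rP^3\alpha}}{c}\right)K\big({-a}\,\ov{rc^2\beta}\big).
\]

\begin{lemma}\label{lem:voronoi}
For each $(c,r,a)$ occurring in $\mathscr{H}$ we have, up to a negligible error,
\[
\mathscr{G}_P(c,r,a)=\sqrt{\frac NP}\sum_\pm\sum_{d\mid c}\ \sum_{n\leq N^*/d^2}
\frac{A_\pi(n,d)}{\sqrt{dn}}\,\mathfrak{t}_{c/d,r,a}(\pm n)\,\mathfrak{J}^\pm_{c,r}(d^2n).
\]
The smooth functions $\mathfrak{J}^\pm_{c,r}$ are defined in \eqref{eq:J}.
For every $\nu\geq0$ they satisfy
\begin{equation}\label{eq:J1}
\int_0^\infty\left|y^\nu\frac{\mathrm{d}^\nu}{\mathrm{d}y^\nu}\mathfrak{J}^\pm_{c,r}(y)\right|^2
\frac{\dd y}y\ll_\nu(\q^\eps Z)^{2\nu}.
\end{equation}
If $d\mid c$ and $(z_r)$ is supported on one residue class modulo $c/d$, then
\begin{equation}\label{eq:J2}
\int_0^\infty\Big|\sum_rz_r\mathfrak{J}^\pm_{c,r}(y)\Big|^2\frac{\dd y}y\ll d\,\|z\|^2.
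\end{equation}
\end{lemma}

This is proved in Section \ref{sec:voronoi}. We split the $n$-sum into dyadic ranges $n\sim L$.
We separate the sign, $d$ and $L$ by the Cauchy--Schwarz inequality and the divisor bound, and we
replace $c$ by $dc$. By duality, up to a negligible error,
\begin{equation}\label{eq:dual}
\mathscr{H}\lle N\sum_\pm\sum_{d<2C}\frac1d\sum_{\substack{L\leq N^*/d^2\\ L\ \mathrm{dyadic}}}
\Delta^\pm(d,L)\sum_{n\sim L}|A_\pi(n,d)|^2,
\end{equation}
where
\[
\Delta^\pm(d,L)=\sup_{\|z\|=1}\sum_n\frac1nW\left(\frac nL\right)
\Big|\sum_{c,r,a}z_n(c,r,a)\,\mathfrak{t}_{c,r,a}(\pm n)\Big|^2
\]
and
\[
z_y(c,r,a)=z(c,r,a)\,\mathfrak{J}^\pm_{dc,r}(d^2y).
\]
Here $W$ is a fixed smooth majorant of the indicator function of $[1,2]$, supported in $[1/2,3]$.
The sequence $z$ is supported on $c\sim C/d$, $|r|\leq R$ and $a\in\mathcal{A}$, with
$(dc,r)=(dcr,p)=1$.

\subsection{Poisson summation}

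We expand the square and apply Poisson summation in $n$. The quantity under the supremum becomes
\[
\sum_{k\in\mathbb{Z}}\int_0^\infty W\left(\frac yL\right)\mathbf{T}_k(y)\frac{\dd y}y,
\]
where
\[
\mathbf{T}_k(y)=\frac1P\sum_{c_1,r_1,a_1}\ \sum_{c_2,r_2,a_2}
\frac{z_y(c_1,r_1,a_1)\ov{z_y(c_2,r_2,a_2)}}{\sqrt{c_1c_2}}\,
e\left(\frac{\pm ky}{c_1c_2P}\right)\mathfrak{A}_k\mathfrak{B}_k.
\]
The character sums are
\begin{equation}\label{eq:A}
\mathfrak{A}_k=\ssum_{\substack{\alpha_1\bmod c_1,\ \alpha_2\bmod c_2\\
P(\alpha_1c_2-\alpha_2c_1)\equiv k\bmod c_1c_2}}
e\left(-\frac{\q\,\ov{r_1P^3\alpha_1}}{c_1}+\frac{\q\,\ov{r_2P^3\alpha_2}}{c_2}\right)
\end{equation}
and
\begin{equation}\label{eq:B}
\mathfrak{B}_k=\sum_{\substack{x\bmod P\\ p\nmid x(x+k)}}
K\left(\frac{X_1}{x}\right)K\left(\frac{X_2}{x+k}\right),\qquad
X_1=\frac{a_1c_2}{r_1c_1},\quad X_2=\frac{a_2c_1}{r_2c_2}.
\end{equation}
The quotients in \eqref{eq:B} are taken in $\Zp^\times$, with fixed integer representatives for
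$a_1,a_2$. To reach this form, we substituted $x=-c_1c_2\beta_1$ in the condition
$c_1c_2(\beta_1-\beta_2)\equiv k\bmod P$.

By \eqref{eq:J1}, the Cauchy--Schwarz inequality and repeated partial integration, we may discard
all $k$ except those with
\[
|k|\leq K_0:=\q^\eps\frac{C^2PZ}{d^2L}.
\]
The next two lemmas are proved in Sections \ref{sec:zero} and \ref{sec:char}.

\begin{lemma}\label{lem:zero}
The frequency $k=0$ contributes $O(d)$ to $\Delta^\pm(d,L)$.
\end{lemma}

\begin{lemma}\label{lem:bilinear}
Let $k\neq0$, $h\geq1$ and $1/2\leq D\leq C$, and fix the units $a_1,a_2$. Let $z_1,z_2$ be
supported on pairs $(c,r)$ with $c\sim D$, $|r|\leq R$ and $(c,r)=(cr,p)=1$, and let
$|\omega(c_1,c_2)|\leq1$. Then
\[
\sum_{\substack{c_1,r_1,c_2,r_2\\ (c_1,c_2)=h}}
z_1(c_1,r_1)z_2(c_2,r_2)\,\omega(c_1,c_2)\,\mathfrak{A}_k\mathfrak{B}_k
\]
vanishes unless $h\mid k$, and it is
\[
\lle h^{1/2}(k,P)\big(DR(D+P)(R+P)\big)^{1/2}\|z_1\|\,\|z_2\|.
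\]
\end{lemma}

Put $\Xi=\big(CR(C+P)(R+P)\big)^{1/2}$, and let $z^{(h)}$ be the restriction of $z$ to $h\mid c$.
We apply Lemma \ref{lem:bilinear} with $D=C/d$. The sum over $a_1,a_2$ costs a factor
$|\mathcal{A}|$, by the Cauchy--Schwarz inequality. We integrate over $y$ using \eqref{eq:J1} with
$\nu=0$. The frequencies $k\neq0$ then contribute
\[
\lle\frac{d}{CP}\,|\mathcal{A}|\,\frac{\Xi}{d^{1/2}}\sum_{p\nmid h}h^{1/2}\|z^{(h)}\|^2
\sum_{\substack{0<|k|\leq K_0\\ h\mid k}}(k,P).
\]
The $k$-sum is $\lle K_0/h$, and $\sum_h\|z^{(h)}\|^2\lle1$ by the divisor bound. Together with
Lemma \ref{lem:zero} this gives
\begin{equation}\label{eq:Delta}
\Delta^\pm(d,L)\lle d+\frac{|\mathcal{A}|\,CZ\,\Xi}{d^{3/2}L}.
\end{equation}

\subsection{Conclusion}

From \eqref{eq:dual}, \eqref{eq:Delta} and \eqref{eq:RS} we get
\[
\mathscr{H}(P,C,R,\mathcal{A})\lle(CPZ)^3+|\mathcal{A}|\,N\,CZ\,\Xi.
\]
Since $NR_0/\q=Q$, the conditions \eqref{eq:sizes} and \eqref{eq:ranges} imply
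\[
CZ\leq\frac{2Q}{p^j},\qquad C(C+P)\leq2Q^2,\qquad R(R+P)\leq2R_0P_0.
\]
Consequently
\[
\mathscr{H}\lle(QP_0)^3+|\mathcal{W}|NQ^2(R_0P_0)^{1/2},
\]
which is the right side of \eqref{eq:goal}. This proves Proposition \ref{prop:main}, subject to
the three lemmas.

\section{Proof of Lemma \ref{lem:voronoi}}\label{sec:voronoi}

We recall the Voronoi formula of \cite{MS} and \cite{GL}, in the form quoted in
\cite[Section 5]{SZ}. For $(u,\mathfrak{c})=1$ and $f\in C_c^\infty(0,\infty)$,
\begin{multline*}
\sum_mA_\pi(1,m)e\left(\frac{um}{\mathfrak{c}}\right)f(m)\\
=\mathfrak{c}\sum_\pm\sum_{d\mid\mathfrak{c}}\sum_{n\geq1}\frac{A_\pi(n,d)}{dn}
S\left(\ov u,\pm n;\frac{\mathfrak{c}}d\right)\Phi^\pm\left(\frac{d^2n}{\mathfrak{c}^3}\right),
\end{multline*}
where
\[
\Phi^\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\gamma_\pm(s)\widetilde f(-s)\dd s,
\qquad\sigma\geq-\tfrac12 .
\]
Here $\widetilde f$ is the Mellin transform. The functions $\gamma_\pm$ depend only on $\pi$.
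They are holomorphic for $\sigma\geq-1/2$, where they satisfy
$\gamma_\pm(\sigma+i\tau)\ll_\sigma(1+|\tau|)^{3\sigma+3/2}$.

By reciprocity, $r\ov c/\q\equiv-r\ov{\q}/c+r/(c\q)\bmod1$. So we apply the formula with
\[
\mathfrak{c}=cP,\qquad u=-r\ov{\q}P+vc,\qquad f(m)=V_{c,r}\left(\frac mN\right),
\]
where $V_{c,r}(y)=V(y)e(Nry/(c\q))$. Note that $V_{c,r}^{(\nu)}\ll(\q^\eps Z)^\nu$.

\subsection{The integral transform}

Moving the contour far to the right shows that the terms with $d^2n>N^*$ are negligible.
On the line $\sigma=-1/2$ we find
\[
\Phi^\pm\left(\frac{y}{(cP)^3}\right)=\left(\frac{Ny}{(cP)^3}\right)^{1/2}\mathfrak{J}^\pm_{c,r}(y),
\]
where
\begin{equation}\label{eq:J}
\mathfrak{J}^\pm_{c,r}(y)=\frac1{2\pi}\int_{\mathbb{R}}\left(\frac{Ny}{(cP)^3}\right)^{-i\tau}
\gamma_\pm(-\tfrac12+i\tau)\,\widetilde V_{c,r}(\tfrac12-i\tau)\dd\tau.
\end{equation}
The factor $\gamma_\pm$ is bounded on this line, so \eqref{eq:J1} follows from Plancherel's
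theorem. For the same reason, the left side of \eqref{eq:J2} is
\[
\ll\int_{1/2}^3\Big|\sum_rz_re\left(\frac{Nry}{c\q}\right)\Big|^2\dd y.
\]
The frequencies lie in an arithmetic progression with difference $N/(d\q)\geq1/d$.
The integrand therefore has a period of length at most $d$, over which its mean is $\|z\|^2$.
This proves \eqref{eq:J2}.

\subsection{The character sum}

We have shown that, up to a negligible error,
\[
\mathscr{G}_P(c,r,a)=\frac1P\sqrt{\frac N{cP}}\sum_\pm\sum_{d\mid cP}\ \sum_{n\leq N^*/d^2}
\frac{A_\pi(n,d)}{\sqrt n}\,\mathfrak{C}(\pm n)\,\mathfrak{J}^\pm_{c,r}(d^2n),
\]
where
\[
\mathfrak{C}(n)=\ssum_{v\bmod P}e\left(-\frac{vac\ov r}P\right)S\left(\ov u,n;\frac{cP}d\right).
\]
If $p\mid d$, the Kloosterman sum depends only on $v\bmod P/p$. Then $\mathfrak{C}(n)=0$,
because $P\geq p^2$ and $ac\ov r$ is a unit.

Otherwise $c=dc'$. We have $u\equiv-r\ov{\q}P\bmod c'$ and $u\equiv vc\bmod P$, so the Chinese
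remainder theorem gives
\[
S(\ov u,n;c'P)=\ssum_{\alpha\bmod c'}e\left(\frac{n\alpha-\q\,\ov{rP^3\alpha}}{c'}\right)
\ssum_{\beta\bmod P}e\left(\frac{n\beta+\ov{vcc'^2\beta}}{P}\right).
\]
The sum over $v$ is now
$S(-ac\ov r,\ov{cc'^2\beta};P)=\sqrt P\,K(-a\,\ov{rc'^2\beta})$.
Hence $\mathfrak{C}(n)=P\sqrt{c'}\,\mathfrak{t}_{c',r,a}(n)$, and Lemma \ref{lem:voronoi} follows.

\section{Proof of Lemma \ref{lem:zero}}\label{sec:zero}

For $k=0$, the congruence in \eqref{eq:A} says that the reduced fractions $\alpha_1/c_1$ and
$\alpha_2/c_2$ agree modulo $1$. Thus $c_1=c_2$ and $\alpha_1=\alpha_2$. After a change of
variables,
\[
\mathbf{T}_0(y)=\sum_c\frac1{cP}\ssum_{\alpha\bmod c}\ \ssum_{\beta\bmod P}
\Big|\sum_{r,a}z_y(c,r,a)\,e\left(\frac{\alpha\ov r}c\right)K(a\ov r\beta)\Big|^2.
\]
We write $K(a\ov r\beta)=P^{-1/2}\sum_v^*e((a\ov rv+\beta\ov v)/P)$. We extend the sums over
$\alpha$ and $\beta$ to all residues and apply Parseval's identity. We then do the same with the
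sum over $v$. This gives
\[
\mathbf{T}_0(y)\leq\sum_c\ \sum_{r_0\bmod c}\ \sum_{w\bmod P}
\Big|\sum_{r\equiv r_0\bmod c}z(c,r,wr)\,\mathfrak{J}^\pm_{dc,r}(d^2y)\Big|^2.
\]
Each triple $(c,r,a)$ occurs exactly once on the right. By \eqref{eq:J2}, applied with $dc$ in
place of $c$, the integral of this expression against $\mathrm{d}y/y$ is $\ll d\|z\|^2$.
This proves the lemma.

\section{Character sums}\label{sec:char}

Here we prove Lemma \ref{lem:bilinear}. Write $P=p^\mu$ and $k=p^ik_0$ with $p\nmid k_0$.
In this section $i$ is a non-negative integer.

We use two standard evaluations (see \cite[Section 12.3]{IK}, and \cite{BM} for the $p$-adic
method of stationary phase). First, for a unit $x$,
\begin{equation}\label{eq:salie}
K(x)=\epsilon_P\sum_{\substack{y\in\Zp\\ y^2=x}}\left(\frac yp\right)^\mu e\left(\frac{2y}P\right),
\qquad|\epsilon_P|=1.
\end{equation}
Second, let $f\in\Zp[[t]]$ and $s\geq2$, and consider $\sum_{t\in p\Zp/p^s\Zp}e(f(t)/p^s)$.
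This sum vanishes if $p\nmid f'(0)$. If $p\mid f'(0)$ and $p\nmid f''(0)$, then $f'$ has a unique
zero $t_0\in p\Zp$. In that case the sum is $p^{s/2}e(f(t_0)/p^s)$ times a root of unity, which
depends only on $s$ and on $f''(0)\bmod p$.

\begin{lemma}\label{lem:evaluate}
If $i\leq\mu-2$, then
\[
\mathfrak{B}_k=(p^iP)^{1/2}\sum_{(x,v)}\epsilon(x,v)\,e\left(-\frac{2kv}P\right).
\]
The sum is over the solutions of
\begin{equation}\label{eq:system}
v^2x^3=X_1,\qquad v^2(x+k)^3=X_2,\qquad x,\ x+k,\ v\in\Zp^\times.
\end{equation}
The factor $\epsilon(x,v)$ has modulus $1$ and depends only on $k$, $P$ and $(x,v)\bmod p$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:salie} and its complex conjugate into \eqref{eq:B}. The phase is $f(x)/P$, where
\[
f=2(y_1-y_2),\qquad y_1^2=\frac{X_1}{x},\qquad y_2^2=\frac{X_2}{x+k}.
\]
Fix $x,y_1,y_2$ modulo $p$. Then $y_1$ and $y_2$ are power series with integral coefficients on
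the residue class of $x$, and
\[
f'=\frac{y_2}{x+k}-\frac{y_1}x,\qquad
f''=\frac32\left(\frac{ky_1}{x^2(x+k)}-\frac{f'}{x+k}\right).
\]

Suppose $i\geq1$. Then $y_2=\varrho\,y_1(1+k/x)^{-1/2}$ for a constant unit $\varrho$. So
$f=2(1-\varrho)y_1+kg$, where $g$ has integral coefficients. If $p^i\nmid1-\varrho$, then
$f/(1-\varrho)$ has unit derivative. Such a class contains no critical point and contributes zero.

In all other cases, including $i=0$, the series $p^{-i}f$ has integral coefficients. If its
derivative is divisible by $p$, the formula for $f''$ shows that its second derivative is a unit.
We may therefore apply the evaluation above with $s=\mu-i$. The critical points are given by
$y_1=vx$ and $y_2=v(x+k)$ with $(x,v)$ as in \eqref{eq:system}. There $f=-2kv$, and each critical
point contributes a term of modulus $p^i\cdot p^{(\mu-i)/2}$.
\end{proof}

Fix units $x_0,v_0$ with $p\nmid x_0+k$. In \eqref{eq:system}, the number $w=1+k/x$ satisfies
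$w^3=X_2/X_1$. Moreover $x\equiv x_0\bmod p$ if and only if $w\equiv1+k/x_0\bmod p^{i+1}$.
By Hensel's lemma, a solution with $(x,v)\equiv(x_0,v_0)\bmod p$ exists if and only if
\begin{equation}\label{eq:support}
X_1\equiv v_0^2x_0^3\bmod p,\qquad
\frac{X_2}{X_1}\equiv\left(1+\frac k{x_0}\right)^3\bmod p^{i+1},
\end{equation}
and it is then unique. Put $E(X_1,X_2)=e(-2kv/P)$ in this case, and $E(X_1,X_2)=0$ otherwise.
The next lemma is the source of our saving.

\begin{lemma}\label{lem:gram}
Suppose that $i\leq\mu-2$ and $p\nmid x_0^2+k^2$. Let $g_1,g_2\in\Zp^\times$ and $B\geq1/2$.
For any real numbers $\vartheta_\rho$ and complex numbers $z_\rho$,
\begin{multline*}
p^i\sum_{b\sim B}\sum_{|r|\leq R}\Bigg|\sum_{|\rho|\leq R}z_\rho\,e(\vartheta_\rho b)\,
E\left(\frac{g_1b}\rho,\frac{g_2}{br}\right)\Bigg|^2\\
\lle R(B+P)\left(1+\frac RP\right)\|z\|^2,
\end{multline*}
where $b,r,\rho$ run over integers prime to $p$.
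\end{lemma}

\begin{proof}
Write $E_\rho(b,r)$ for the value of $E$, and put
\[
\Gamma(\rho,\rho')=p^i\sum_{b\sim B}\sum_{|r|\leq R}
e\big((\vartheta_\rho-\vartheta_{\rho'})b\big)E_\rho(b,r)\ov{E_{\rho'}(b,r)}.
\]
It is enough to show that, for each $\rho$,
\begin{equation}\label{eq:schur}
\sum_{|\rho'|\leq R}|\Gamma(\rho,\rho')|\lle R(B+P)\left(1+\frac RP\right).
\end{equation}

By \eqref{eq:support}, the support of $E_\rho$ has the form
\[
b\in b_0+p\Zp,\qquad\xi:=rb^2\in\xi_0+p^{i+1}\Zp.
\]
The supports of $E_\rho$ and $E_{\rho'}$ coincide if $\rho\equiv\rho'\bmod p^{i+1}$, and they are
disjoint otherwise. On the support, $r$ determines $b\bmod p^{i+1}$. So trivially
$\Gamma(\rho,\rho')\ll R(B+p^i)$. This suffices for the $O(1+R/P)$ values
$\rho'\equiv\rho\bmod P/p$. For the remaining $\rho'$ we have
\[
p^{i+l}\,\|\,\rho-\rho',\qquad l\geq1,\qquad s:=\mu-l\geq i+2.
\]

\smallskip
\emph{Step 1: the phase.}
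Write $\xi=\xi_0+p^it$, and replace $\rho$ by $\rho+p^i\tau$, where $t,\tau\in p\Zp$. Then
\[
w^3=\frac{g_2(\rho+p^i\tau)}{g_1\xi},\qquad\frac1x=\frac{w-1}k,\qquad
v^2=\frac{g_1b}{(\rho+p^i\tau)x^3}.
\]
The binomial series shows that $x$ is a unit of $\Zp[[t,\tau]]$. It also shows that
$v=\sqrt b\,v^*(t,\tau)$ with a unit $v^*\in\Zp[[t,\tau]]$. Here $\sqrt b$ stands for the square
root of $b/b_0$ that is $\equiv1\bmod p$. Differentiating at $\tau=0$, we find
\begin{equation}\label{eq:derivs}
\xi\,\partial_tx=-\rho\,\partial_\tau x=\frac{x(x+k)}{3k_0},\qquad
\rho\,\partial_\tau v^*=\frac{xv^*}{2k_0}.
\end{equation}
With $\tau'=(\rho'-\rho)/p^i$ we have, on the support,
\[
E_\rho\ov{E_{\rho'}}=e\left(\frac{p^i\sqrt b\,\psi(t)}{p^s}\right),\qquad
\psi(t)=\frac{2k_0\big(v^*(t,\tau')-v^*(t,0)\big)}{p^l}\in\Zp[[t]].
\]
In particular, $E_\rho\ov{E_{\rho'}}$ has period $p^s$ in both $b$ and $r$.

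Modulo $p\Zp[[t]]$, the series $\psi$ is a constant unit multiple of $\partial_\tau v^*(t,0)$,
hence of $xv^*$. As a function of $t$, the product $xv^*$ is proportional to $x^{-1/2}$.
Put $\psi_1=\xi\psi'$ and $\psi_2=\xi^2\psi''$. Then $\psi$ takes unit values, and
\eqref{eq:derivs} together with $\partial_t\xi=p^i$ gives
\begin{equation}\label{eq:psi}
\psi_1\equiv-\frac{x+k}{6k_0}\,\psi,\qquad
\psi_2\equiv\frac{(x+k)(7k-x)}{36k_0^2}\,\psi\pmod p.
\end{equation}

\smallskip
\emph{Step 2: the complete sum.}
For integers $m_1,m_2$, changing variables from $(b,r)$ to $(b,t)$ gives
\begin{align*}
\mathfrak{F}(m_1,m_2)&:=\frac1{p^{2s}}\sum_{b,r\bmod p^s}E_\rho\ov{E_{\rho'}}\,
e\left(\frac{m_1b+m_2r}{p^s}\right)\\
&=p^{-i}\int_{p\Zp}\int_{b_0+p\Zp}e\left(\frac{f(b,t)}{p^s}\right)\dd b\dd t,
\end{align*}
where
\[
f=p^i\sqrt b\,\psi(t)+m_1b+m_2\xi b^{-2}.
\]
The Taylor coefficients of $f$ are integral, and those involving $t$ are divisible by $p^i$.
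Put $f_1=\partial_bf$ and $f_2=p^{-i}\partial_tf$.

Shift $b$ by an element of $p^{\lceil s/2\rceil}\Zp$, and $t$ by an element of
$p^{\lceil(s-i)/2\rceil}\Zp$. Modulo $p^s$, the resulting change in $f$ is linear in the shifts.
Averaging over the shifts therefore restricts the integral to the set
\begin{equation}\label{eq:critical}
f_1\equiv0\bmod p^{\lfloor s/2\rfloor},\qquad f_2\equiv0\bmod p^{\lfloor(s-i)/2\rfloor}.
\end{equation}
Suppose this set is not empty. Since $s\geq i+2$, at its points we have $p\mid f_2$, that is,
$m_2\xi b^{-2}\equiv-\sqrt b\,\psi_1\bmod p$. Using $\sqrt b\equiv1$, we obtain modulo $p$
\[
b^2\partial_bf_1\equiv-\tfrac14p^i\psi-6\psi_1,\qquad
b\xi\,\partial_bf_2\equiv\tfrac52\psi_1,\qquad\xi^2\partial_tf_2\equiv\psi_2,
\]
while $\partial_tf_1=p^i\partial_bf_2$. By \eqref{eq:psi},
\begin{align*}
-4b^2\xi^2\det\frac{\partial(f_1,f_2)}{\partial(b,t)}
&\equiv p^i\psi\psi_2+24\psi_1\psi_2+25p^i\psi_1^2\\
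&\equiv\frac{(x+k)\psi^2}{36k_0^3}\big(k(7k-x)-4(x+k)(7k-x)+25k(x+k)\big)\\
&\equiv\frac{(x+k)(x^2+k^2)\psi^2}{9k_0^3}\pmod p.
\end{align*}
By hypothesis this is a unit. Hensel's lemma now shows that $(f_1,f_2)$ maps the domain of
integration bijectively onto $(p\Zp)^2$ and preserves measure. So the set \eqref{eq:critical} has
measure $\ll p^{-s+i/2}$, and
\begin{equation}\label{eq:F}
\mathfrak{F}(m_1,m_2)\ll p^{-s-i/2}\qquad\text{for all }m_1,m_2.
\end{equation}

\smallskip
\emph{Step 3: completion.}
For any interval $I$ and any real $\vartheta$,
\[
\sum_{m\bmod p^s}\Big|\sum_{n\in I}e\left(\Big(\vartheta-\frac m{p^s}\Big)n\right)\Big|
\ll|I|+p^s\log p^s.
\]
Expanding $E_\rho\ov{E_{\rho'}}$ in its finite Fourier series and using \eqref{eq:F}, we get
\[
\Gamma(\rho,\rho')\lle p^{i/2+l}\,\frac{(B+P)(R+P)}P.
\]
For a given $l$ there are $O(R/p^{i+l})$ such integers $\rho'\neq\rho$. Summing over $l$ proves
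\eqref{eq:schur}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bilinear}]
Write $c_1=hb_1$ and $c_2=hb_2$, so that $(b_1,b_2)=1$ and $b_1,b_2\sim B:=D/h$. We may assume
that $B\geq1/2$. The congruence in \eqref{eq:A} requires $h\mid k$, and it then reads
\[
P(\alpha_1b_2-\alpha_2b_1)\equiv k/h\bmod hb_1b_2.
\]
Thus $\alpha_1$ determines $\alpha_2$. Reducing modulo $b_1$, we see that $(k/h,b_1)=1$ and
\[
\ov{\alpha_1}\equiv\eta b_2+\ell b_1\bmod c_1\qquad\text{for some }0\leq\ell<h.
\]
Here $\eta$ is a fixed integer with $\eta\equiv P\,\ov{k/h}\bmod b_1$. It follows that
\begin{equation}\label{eq:linear}
\mathfrak{A}_k=\sum_{\ell=0}^{h-1}
e\big(\vartheta(b_1,r_1)\,b_2+\vartheta_\ell(b_1,r_1)\big)\,\omega_\ell(b_1,b_2,r_2),
\end{equation}
with real $\vartheta,\vartheta_\ell$ and $|\omega_\ell|\leq1$. The essential point is that
$\omega_\ell$ does not depend on $r_1$. There is a similar formula with the indices $1$ and $2$
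interchanged.

If $i\geq\mu-1$, we use $|\mathfrak{A}_k|\leq h$ and $\mathfrak{B}_k\ll P\ll(k,P)$. The sum is then
$\ll(k,P)DR\|z_1\|\|z_2\|$, which is enough.

Now let $i\leq\mu-2$. By Lemma \ref{lem:evaluate}, $\mathfrak{B}_k$ is a sum of $O(1)$ terms
$\epsilon(p^iP)^{1/2}E(X_1,X_2)$, one for each class $(x_0,v_0)\bmod p$. Here
$X_1=a_1b_2/(r_1b_1)$ and $X_2=a_2b_1/(r_2b_2)$.

Suppose first that $p\nmid x_0^2+k^2$. We insert \eqref{eq:linear}, fix $\ell$ and $b_1$, and
apply the Cauchy--Schwarz inequality in $(b_2,r_2)$. This removes $z_2$, $\omega$ and
$\omega_\ell$. By positivity we may drop all coprimality conditions on $b_2$ and $r_2$ except
$p\nmid b_2r_2$. Lemma \ref{lem:gram} applies with $g_1=a_1/b_1$ and $g_2=a_2b_1$. The class
$(x_0,v_0)$ therefore contributes
\begin{multline*}
\lle hP^{1/2}\left(R(B+P)\Big(1+\frac RP\Big)\right)^{1/2}
\|z_2\|\sum_{b_1\sim B}\|z_1(hb_1,\cdot)\|\\
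\ll h^{1/2}\big(DR(D+P)(R+P)\big)^{1/2}\|z_1\|\,\|z_2\|.
\end{multline*}

Suppose next that $p\mid x_0^2+k^2$. Then $k$ is a unit, and we claim that
$p\nmid(x_0+k)^2+k^2$. Otherwise $k\equiv-2x_0\bmod p$, so $p\mid5x_0^2$, which is impossible for
$p\geq7$. The substitution $(X_1,X_2,x,k)\mapsto(X_2,X_1,x+k,-k)$ preserves \eqref{eq:system} and
replaces $E$ by its complex conjugate. So the preceding argument applies with the indices $1$ and
$2$ interchanged. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:zeros}}

We follow the zero-detection method of Hal\'asz and Montgomery \cite{Mon}. In this section
implied constants may also depend on $\sigma$ and $T$. Each $L(s,\pi\otimes\chi)$ has $O(\log\q)$
non-trivial zeros with $|\gamma|\leq T$ (see \cite[Proposition 5.7]{IK}). So it suffices to count
the characters having at least one zero $\rho_\chi$ in the region.

Write $1/L(s,\pi)=\sum\mu_\pi(n)n^{-s}$. Its Euler factor at a prime $\ell$ is
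\[
1-A_\pi(1,\ell)\ell^{-s}+A_\pi(\ell,1)\ell^{-2s}-\ell^{-3s},
\]
so \eqref{eq:RS} gives $\sum_{n\leq x}|\mu_\pi(n)|^2\ll x^{1+\eps}$. Let $X=\q^\eps$ and
\[
\mathfrak{b}(n)=\sum_{d\mid n,\ d\leq X}\mu_\pi(d)A_\pi(1,n/d).
\]
Then $\mathfrak{b}(1)=1$, $\mathfrak{b}(n)=0$ for $1<n\leq X$, and
$\sum_{n\leq x}|\mathfrak{b}(n)|^2\ll x^{1+\eps}$. As in \eqref{eq:dyadic},
\[
\sum_N\sum_n\mathfrak{b}(n)\chi(n)n^{-\rho_\chi}U\left(\frac nN\right)
=L(\rho_\chi,\pi\otimes\chi)\sum_{d\leq X}\frac{\mu_\pi(d)\chi(d)}{d^{\rho_\chi}}=0,
\]
and the terms with $N>\q^4$ are negligible. Hence the inner sum is $\gg1/\log\q$ for some
$N\in[X/2,\q^4]$. At the cost of a factor $\log\q$, we may restrict attention to a non-empty set
$\mathcal{W}$ of characters that share the same $N$.

Fix a smooth $U_0$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. By Mellin inversion,
\[
y^{-\rho_\chi}U(y)=U_0(y)\int_{\mathbb{R}}u_\chi(\tau)y^{i\tau}\dd\tau,\qquad
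u_\chi(\tau)\ll_A(1+|\tau|)^{-A},
\]
uniformly in $\chi$. Consequently there is a single weight $V(y)=U_0(y)y^{i\tau}$, with
$|\tau|\leq\q^\eps$, such that
\begin{equation}\label{eq:large}
\sum_{\chi\in\mathcal{W}}|\mathscr{D}_\chi|\gg\frac{|\mathcal{W}|N^\sigma}{\log\q},\qquad
\mathscr{D}_\chi=\sum_n\mathfrak{b}(n)\chi(n)V\left(\frac nN\right).
\end{equation}
Put $N_0=\q^{1/(4\sigma-3)}$. We must show that $|\mathcal{W}|\lle N_0^{2-2\sigma}$.

Suppose that $N\geq N_0$. We have
$\mathscr{D}_\chi=\sum_{d\leq X}\mu_\pi(d)\chi(d)\mathscr{S}_\chi(N/d)$. By \eqref{eq:large},
H\"older's inequality and \eqref{eq:sixth},
\[
|\mathcal{W}|\lle N^{-6\sigma}\sum_{\chi\in\mathcal{W}}|\mathscr{D}_\chi|^6
\lle\q N^{5-6\sigma}\leq\q N_0^{5-6\sigma}=N_0^{2-2\sigma}.
\]

Suppose that $N<N_0$. Let $N_1=N^\nu$ be the largest power of $N$ not exceeding $N_0$. Then
$N_1>N_0^{1/2}$ and $\nu\ll_\eps1$. The polynomial $\mathscr{D}_\chi^\nu$ has length $O(N_1)$, and
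the sum of the squared moduli of its coefficients is $\lle N_1$. By duality and the
P\'olya--Vinogradov inequality,
\[
\Big(\sum_{\chi\in\mathcal{W}}|\mathscr{D}_\chi|^\nu\Big)^2
\lle N_1\left(|\mathcal{W}|N_1+|\mathcal{W}|^2\q^{1/2}\right).
\]
Together with \eqref{eq:large} and H\"older's inequality, this gives
\[
|\mathcal{W}|\lle N_1^{2-2\sigma}+|\mathcal{W}|\,\q^{1/2}N_1^{1-2\sigma}
\leq N_0^{2-2\sigma}+|\mathcal{W}|\,N_0^{\sigma-1}.
\]
Since $\sigma<1$, the last term can be absorbed into the left side when $\eps$ is small enough.
Theorem \ref{thm:zeros} follows.

\end{document}
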